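# A short proof of the classification of quivers by representation type over 𝔽₁

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jun and Sistko determined the quivers of finite and of bounded representation type over 𝔽₁, and showed that the two-loop quiver has maximal growth. Jun, Kim and Sistko later settled the remaining case of proper pseudotrees. We derive the whole classification from one elementary lemma: contracting a spanning tree turns a representation into a representation of a one-vertex quiver whose elements are labelled by subtrees. The proof is self-contained and treats all orientations at once.

## 1. The theorem

Quivers are finite, and may have loops and multiple arrows. An *𝔽₁-vector space* is a finite set with a base point 0. A *linear map* is a pointed map that is injective outside the preimage of 0. A *representation* $V$ of $Q$ consists of a space $V_v$ for each vertex $v$ and a linear map $f_\alpha:V_{s(\alpha)}\to V_{t(\alpha)}$ for each arrow $\alpha$ [Sz].

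The *dimension* of $V$ is its total number of nonzero elements. It is *nilpotent* if all sufficiently long paths act as zero. Morphisms are families of linear maps commuting with the $f_\alpha$. Direct sums (disjoint unions with the base points identified), kernels and images are formed at each vertex. A functor is *exact* if it preserves short exact sequences.

Write $\operatorname{Nil}(Q)$ for the category of nilpotent representations. Let $N_Q(n)$ be the number of isomorphism classes of its $n$-dimensional indecomposables. The quiver has *finite type* if $\sum_n N_Q(n)<\infty$, and *bounded type* if $N_Q$ is bounded.

For nonnegative functions, write $f\preceq g$ if there are positive integers $C,D$ with $f(n)\le D\,g(Cn)$ for all large $n$. This is a preorder, and $\approx$ denotes the associated equivalence. Write $Q\preceq Q'$ if $N_Q\preceq N_{Q'}$, and likewise for $\approx$. These are the relations $\le_{\rm nil}$ and $\approx_{\rm nil}$ of [JS].

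The *rank* of a connected quiver is $r=|Q_1|-|Q_0|+1$. Rank 0 means that $Q$ is a tree. A quiver of rank 1 is either a *cycle* (type $\tilde{\mathbb A}$, with any orientation, a single loop included) or is called a *proper pseudotree*. Let $L_m$ be the quiver with one vertex and $m$ loops.

The main theorem of [JS] is the following classification, lettered as in their introduction.

**Theorem 1 (Jun–Sistko).**

- **(B)** Every quiver $Q$ satisfies $Q\preceq L_2$.

Now let $Q$ be connected.

- **(C)** $Q$ has finite type ⇔ $Q$ is a tree ⇔ $Q\approx L_0$.
- **(D)** $Q$ has bounded type ⇔ $Q\preceq L_1$ ⇔ $Q$ is a tree or a cycle. Moreover, $Q\approx L_1$ ⇔ $Q$ is a cycle.
- **(E)** If $Q$ does not have bounded type, there is a fully faithful exact functor $\operatorname{Nil}(Q')\to\operatorname{Nil}(Q)$ preserving indecomposables, where $Q'$ is a proper pseudotree or $L_2$. If $Q$ has rank at least 2, then $Q\approx L_2$.

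We prove it in the following stronger form, which also contains the classification in [JKS].

**Theorem 2.**

1. Every quiver $Q$ has $N_Q(n)<\infty$ for all $n$, and $N_Q\preceq n!$.
2. If $Q$ is connected of rank $r$, then
$$N_Q\approx\begin{cases}0&\text{if $Q$ is a tree,}\\ 1&\text{if $Q$ is a cycle,}\\ 2^n&\text{if $Q$ is a proper pseudotree,}\\ n!&\text{if } r\ge2.\end{cases}$$
3. If $Q$ is connected of rank $r\ge m$, there is a fully faithful exact functor $\operatorname{Nil}(L_m)\to\operatorname{Nil}(Q)$ preserving indecomposables.

*Proof of Theorem 1 from Theorem 2.* The functions $0,1,2^n,n!$ form a strictly increasing chain under $\preceq$. By part 2, the quivers $L_0,L_1,L_2$ have growth $0,1,n!$ respectively. Since every $N_Q(n)$ is finite, finite type means $N_Q\approx0$ and bounded type means $N_Q\preceq1$. Parts 1 and 2 therefore give everything except the functor in (E). For that, use the identity functor if $Q$ is a proper pseudotree, and part 3 with $m=2$ if $r\ge2$. ∎

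## 2. Previous proofs and what is new

Szczesny [Sz] classified the nilpotent indecomposables of trees and of equioriented cycles. The only previous proof of all of Theorem 1 that I know is the one in [JS]. It uses those two classifications and adds several separate constructions:

- an encoding of representations of $L_m$ by representations of $L_{m-1}$, with a reconstruction argument (4.1–4.4);
- a second encoding, from an arbitrary quiver to some $L_m$ (4.6);
- an infinite family on cycles, and then their classification by strings and bands (5.2, 5.10–5.12);
- a functor supported on two cycles and a connecting path (5.4);
- an iterated gluing and deletion, giving a linear lower bound for proper pseudotrees (5.13).

Jun, Kim and Sistko [JKS] quote these results and complete the classification by counting recursively for proper pseudotrees. They treat first a tree with one loop, then an equioriented cycle, and then the other orientations.

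**What is new here is the proof.** Lemma 3 describes the representations of every connected quiver at once, and each case of the classification is read off from it in a few lines. The two encodings behind (B) are replaced by a crude count. No result of [Sz], [JS] or [JKS] is assumed, and there is no recursion or case distinction on orientations. Part 3 of Theorem 2 also confirms the extension to all $m\le r$ suggested in [JS, Remark 5.5].

Several ingredients are known.

- The dictionary in §3 is that of [JS, Theorem A], based on Ringel's coefficient quivers [R].
- Windings are graph immersions in the sense of Stallings [St], and contracting a spanning tree is standard in that subject.
- Lemma 3 for a tree is Szczesny's classification. For a tree with one loop, the description by words of subtrees appears in [JKS, §3.1].
- Our functor is that of [JS, 5.4], with the identity maps placed on a whole spanning tree.
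- Obtaining factorially many coloured graphs from permutations is classical; compare [H].

## 3. Contracting a spanning tree

### Representations as coloured quivers

Given a representation, draw a vertex for each nonzero element, and give the elements of $V_v$ the colour $v$. Draw an arrow $x\to y$ of colour $\alpha$ whenever $f_\alpha(x)=y\ne0$. This gives a finite quiver $\Gamma$ with a quiver map to $Q$, the colouring, such that

> **(W)** distinct arrows of the same colour have distinct sources and distinct targets.

Call such a coloured quiver a *winding* over $Q$. Condition (W) says exactly that the arrows of each colour form the graph of a partial injection. So windings and representations are the same data, with the same isomorphisms.

Dimension is the number of vertices. Direct sum is disjoint union, so indecomposable means connected (and nonempty). A path of $Q$ acts by a nonzero map exactly when it lifts to an oriented walk in $\Gamma$. So nilpotent means *acyclic*, that is, without oriented cycles.

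### The lemma

Let $Q$ be connected, with $q$ vertices and rank $r$. Fix a spanning tree $T$. Call the remaining arrows $\alpha_1,\dots,\alpha_r$ *chords*, and use the same names for the loops of $L_r$. Subtrees are nonempty, and $|U|$ is the number of vertices of a subtree $U$.

A *labelled winding* is a winding $\Delta$ over $L_r$, with a subtree $T_x\subseteq T$ for each vertex $x$, such that
$$s(\alpha)\in T_x\ \text{ and }\ t(\alpha)\in T_y\qquad\text{for every arrow $x\to y$ of colour $\alpha$.}\tag{1}$$
Here $s(\alpha)$ and $t(\alpha)$ are the ends of the chord $\alpha$ in $Q$.

To form the *expansion* of $\Delta$, take the disjoint union of the trees $T_x$. For each arrow $x\to y$ of colour $\alpha$, add an $\alpha$-coloured arrow from the copy of $s(\alpha)$ in $T_x$ to the copy of $t(\alpha)$ in $T_y$. The expansion has $\sum_x|T_x|$ vertices.

**Lemma 3.** *Expansion is a bijection from isomorphism classes of labelled windings to isomorphism classes of windings over $Q$. The expansion is connected if and only if $\Delta$ is connected. It is acyclic if $\Delta$ is acyclic.*

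*Proof.* An expansion satisfies (W) for the colours in $T$ because the trees are disjoint. It satisfies (W) for the chords because $\Delta$ does.

Conversely, let $\Gamma$ be a winding over $Q$. Delete its chord-coloured arrows and call the remaining components *blocks*. By (W), and since $T$ has no loops, two distinct arrows of a block that meet at a vertex have different colours. Hence an undirected path between distinct vertices of a block maps to a walk in $T$ that never backtracks. Such a walk in a tree has distinct ends. So the vertices of a block have distinct colours, and by (W) so do its arrows. Thus the colouring identifies each block with a subtree of $T$.

Contract each block to a vertex labelled by that subtree, and restore the chord-coloured arrows. Condition (1) holds by construction. Condition (W) is inherited from $\Gamma$, because a block has at most one vertex of colour $s(\alpha)$ and at most one of colour $t(\alpha)$. Contraction and expansion respect isomorphisms and are mutually inverse.

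Blocks are connected, so contraction does not change the number of components. Blocks are trees, so an oriented cycle in $\Gamma$ must use chord-coloured arrows. These form a closed oriented walk in $\Delta$, which is impossible if $\Delta$ is acyclic. ∎

## 4. Proof of Theorem 2

### Part 1

A winding on the vertex set $\{1,\dots,n\}$ is determined by the colours of its vertices and one partial map for each arrow of $Q$. Put $c=|Q_0|+2|Q_1|$. Then
$$N_Q(n)\le |Q_0|^n(n+1)^{|Q_1|n}\le n^{cn}\le\big((c+1)n\big)!\qquad(n\ge2).$$
The last inequality holds because the last $cn$ factors of the factorial exceed $n$. Also $N_Q(1)=|Q_0|$ is finite.

### Part 2

**Rank 0.** A connected $\Delta$ has no arrows, so it is a single vertex. Its expansion is a subtree of $T$. Hence $N_Q(n)=0$ for $n>q$.

**Rank 1.** Let $P\subseteq T$ be the path joining the ends of the unique chord; it is a single vertex if the chord is a loop. Then $Q$ is a cycle exactly when $P=T$.

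By (W), a connected $\Delta$ is an oriented path or an oriented cycle. So an indecomposable of dimension $n$ is specified by one of these two shapes and a word $(T_1,\dots,T_k)$ of subtrees with $\sum|T_i|=n$. A subtree is determined by its vertex set, so there are fewer than $2^q$ possible letters. By (1), each $T_i$ with $1<i<k$ contains $P$.

Conversely, any word whose letters all contain $P$ is a valid labelling of an oriented path. Such a path is connected and acyclic, and has no nontrivial automorphism. By Lemma 3, distinct words of this kind give non-isomorphic nilpotent indecomposables.

- *Suppose $P=T$.* All interior letters equal $T$, so a word is determined by $n$ and its first and last letters. Hence $N_Q(n)\le2\cdot4^q$. The word $(T,\dots,T)$ gives $N_Q(qn)\ge1$. So $N_Q\approx1$.

- *Suppose $P\ne T$.* Padding words with blanks to length $n$ gives $N_Q(n)\le2\cdot2^{qn}$. Concatenating $n$ pairs, each either $(P,T)$ or $(T,P)$, gives $N_Q\big((|P|+q)n\big)\ge2^n$. So $N_Q\approx2^n$.

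**Rank at least 2.** For a permutation $\sigma\in S_n$, let $\Delta_\sigma$ have vertices $1,\dots,2n$, all labelled $T$, and arrows
$$i\xrightarrow{\ \alpha_1\ }i+1\quad(1\le i<2n),\qquad i\xrightarrow{\ \alpha_2\ }n+\sigma(i)\quad(1\le i\le n).$$
This is a connected labelled winding. It is acyclic because every arrow goes to a larger vertex. An isomorphism $\Delta_\sigma\to\Delta_\tau$ preserves the $\alpha_1$-path, so it fixes every vertex, and then $\sigma=\tau$. By Lemma 3, $N_Q(2qn)\ge n!$. Together with part 1, this gives $N_Q\approx n!$.

### Part 3

Let $V=(X,f_1,\dots,f_m)$ be in $\operatorname{Nil}(L_m)$. Define $FV$ by placing $X$ at every vertex of $Q$, the identity on every arrow of $T$, the map $f_i$ on $\alpha_i$ for $i\le m$, and zero on the other chords. For a morphism $\varphi$, let $F\varphi$ be $\varphi$ at every vertex.

Regard the winding of $V$ as a winding over $L_r$, and label every vertex by $T$. Its expansion is the winding of $FV$. By Lemma 3, $FV$ is nilpotent, and it is indecomposable if $V$ is.

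The functor $F$ is clearly faithful. It is exact because exactness is tested at each vertex. Finally, a morphism $FV\to FV'$ commutes with the identity maps on $T$, so all its components equal one map $\varphi$. Commuting with the chords says that $\varphi$ is a morphism $V\to V'$. So $F$ is full. ∎
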